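\documentclass[11pt]{article}
\usepackage{times,fullpage,booktabs,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{Testing Quantum Gibbs States: Tight Bounds at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

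\begin{abstract}
We study {\em identity testing} of Gibbs states: given copies of the Gibbs state of an unknown local Hamiltonian on $n$ qubits at inverse temperature $\beta$, decide whether it equals a known reference or is $\eps$-far from it in trace distance. Bluhm, Caro, Escudero Guti\'errez, Oufkir and Rouz\'e (2025) gave a tester that uses $\mathrm{poly}(n,\beta,1/\eps)$ copies. The lower bounds inherited from classical models grow as the square root of the number of parameters. We show that there is no square-root saving at low temperature. For spin chains with $\beta\ge \mathrm{poly}(n/\eps)$, the copy complexity is $\Theta(n\min\{\log\beta,n\}/\eps^2)$, which {\em exceeds} the number of parameters. For $k$-local Hamiltonians it is $n^k/\eps^2$ up to a factor $O_k(\log\beta)$, for every $k\ge2$. In addition, if learning parity with noise is hard, then polynomial-time testers need $\beta^{\Omega(1)}$ copies even on a chain.
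\end{abstract}

\section{Introduction}

This paper asks how many copies are needed to check that a {\em thermal state of a local Hamiltonian} is the state it is claimed to be. In the {\em identity testing problem},\footnote{The problem is called {\em certification} in quantum information and {\em goodness-of-fit testing} in statistics.} we know a reference state $\rho^\star$ and receive copies of an unknown state $\rho$. We must tell $\rho=\rho^\star$ apart from $\dtr(\rho,\rho^\star)>\eps$. For arbitrary states of $n$ qubits this takes $\Theta(2^n/\eps^2)$ copies \cite{OW15,BOW19}, so some structure has to be assumed.

A natural assumption is that $\rho\propto e^{-\beta H}$, where $H$ is a sum of $M$ local terms. Such {\em Gibbs states} describe quantum matter at equilibrium. When all terms are diagonal, they are the Markov random fields of classical statistics. In well-understood classical families, testing costs about the square root of the number of parameters. For instance, product distributions on $n$ bits are tested with $\Theta(\sqrt n/\eps^2)$ samples \cite{CDKS17,DP17}, and general $n$-qubit states follow the same rule, since they have about $4^n$ parameters.

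Anshu \cite{Ans22} asked whether Gibbs states can be tested efficiently. Bluhm et al.\ \cite{BCEOR25} answered this with a polynomial-time tester for $k$-local Hamiltonians, which uses $\tilde O(\beta^2n^{2k}/\eps^4)$ copies. This leaves the optimal number of copies open. Does the square-root rule hold for Gibbs states? Must the cost grow as the temperature falls? We answer both questions for low temperatures.

\subsection{Our Contributions}

We consider {\em chains}, where terms act on nearby qubits of a line and $M=\Theta(n)$, and {\em $k$-local Hamiltonians}, where a term may act on any $k$ qubits and $M=\Theta_k(n^k)$. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\caption{{\footnotesize Copy complexity of identity testing for Gibbs states. Our lower bounds assume that $\beta$ is at least a fixed polynomial in $n/\eps$. The $\Omega(n)$ entry is for classical Ising models and is stated in \cite{DDK18} for the symmetrized KL divergence.}}
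\label{tab}
\small
\begin{tabular}{lll}
\toprule
 & Earlier work & This paper\\ \midrule
Chains & {\em UB}: $\mathrm{poly}(n,\beta,1/\eps)$ \cite{BCEOR25} & {\em UB}: $O(n\min\{\log\beta,n\}/\eps^2)$, Theorem~\ref{thm:ub}\\
 & {\em LB}: $\Omega(\sqrt n/\eps^2)$ \cite{CDKS17,DP17} & {\em LB}: $\Omega(n\min\{\log\beta,n\}/\eps^2)$, Theorem~\ref{thm:chain}\\ \addlinespace
$k$-local & {\em UB}: $\tilde O(\beta^2n^{2k}/\eps^4)$ \cite{BCEOR25} & {\em UB}: $O_k(n^k\min\{\log\beta,n\}/\eps^2)$, Theorem~\ref{thm:ub}\\
 & {\em LB}: $\Omega(n)$ for $k=2$ \cite{DDK18} & {\em LB}: $\Omega_k(n^k/\eps^2)$, Theorem~\ref{thm:klocal}\\ \addlinespace
Chains, & {\em UB}: $\mathrm{poly}(n,\beta,1/\eps)$ \cite{BCEOR25} & {\em LB}: $\beta^{\Omega(1)}$ assuming LPN, Theorem~\ref{thm:lpn}\\
polynomial time & & \\
\bottomrule
\end{tabular}
\end{table}

\subsubsection*{Testing with unlimited time}
\begin{itemize}[itemsep=0pt]
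\item[-] For chains we determine the copy complexity up to a constant factor, simultaneously in $n$, $\beta$ and $\eps$. It is $\Theta(n\log\beta/\eps^2)$ until $\beta$ becomes exponential in $n$, and $\Theta(n^2/\eps^2)$ from then on.\footnote{Upper bounds involving $\min\{\log\beta,n\}$ assume $\eps\ge2^{-n}$. Theorem~\ref{thm:ub} covers every $\eps$.} The matching tester does nothing more than check every state in a net.
\item[-] For $k$-local Hamiltonians we show that $\Omega_k(n^k/\eps^2)$ copies are necessary. This includes the quantum Ising models of \cite{BCEOR25}, where $k=2$.
\end{itemize}
In both lower bounds the reference Hamiltonian is classical. Both also apply to learning in trace distance, since a learner yields a tester.

\subsubsection*{Testing in polynomial time}
We show that polynomial dependence on $\beta$ is unavoidable for efficient testers, unless learning parity with noise (LPN) is easy. At $\beta=n^a$ and constant $\eps$, a chain can be tested with $O(n\log n)$ copies, but an efficient tester needs $n^{\Omega(a)}$.

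\subsubsection*{Technique}
Couple a ground state, with strength $v$, to excited states of energy $\Delta$. Its energy moves by about $v^2/\Delta$, while the state itself moves by only $v/\Delta$. At low temperature the first quantity can be of order one while the second is negligible. The excitations can then run a computation that changes the Gibbs weights but never appears in a copy of the state. We use this computation to multiply every coupling by $2^j$ and add up a subset of the results, where $j$ and the subset are read from classical bits. Each value of $j$ hides an $\Omega(n)$-bit parity problem in a different binary digit of the couplings. A Poissonized $\chi^2$ computation shows that the costs of these problems add up.

Two questions remain. Our lower bounds do not cover inverse temperatures below a large polynomial in $n$. For $k$-local Hamiltonians, a factor $\min\{\log\beta,n\}$ separates the upper and lower bounds.

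\subsection{Related Work}
Testing of classical graphical models was initiated in \cite{DDK18,CDKS17,DP17}. Computational lower bounds for it appear in \cite{BBCSV20}. Testing is known to be as costly as learning for some contaminated Gaussian models \cite{DKS17,DK21}. Learning the coefficients of a Hamiltonian from its Gibbs state is studied in \cite{AAKS21,HKT22,BLMT24}. The closest work to ours is \cite{BCEOR25}. We know of no earlier lower bound for testing Gibbs states that is linear in the number of terms.

Our upper bound applies the quantum OR bound of Harrow, Lin and Montanaro \cite{HLM17} to a net, and the lower bounds are the main contribution. They use several known tools from Hamiltonian complexity: Feynman's clock \cite{Fey85}, second-order perturbation gadgets \cite{KKR06,OT08,BDL11}, and the storage of many bits in a single phase \cite{CPW15}. General universality theorems \cite{CMP18} do not directly give our results. They may increase the number of qubits polynomially, and we can afford only a constant factor. LPN was used in \cite{HIN23} to show that the output distributions of simple quantum circuits are hard to learn.

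\section{Preliminaries and Formal Statements of Results}

We write $\|\cdot\|$ for the operator norm and $\dtr(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. For a Hermitian $G$, let $\rho(G)=e^{-G}/\tr e^{-G}$. Adding a multiple of the identity to $G$ does not change $\rho(G)$. A bit and the projector $\ket1\bra1$ on its qubit are denoted by the same letter. We put $\sigma^+=\ket1\bra0$ and $\sigma^-=\ket0\bra1$. Constants written $c$, $C$, $c_0$ are positive and absolute.

\begin{definition}
Let $\cP$ be a set of $M$ non-identity Pauli strings on $n$ qubits, and let
\[
\cG(\cP,\beta)=\Big\{\rho\Big(\beta\sum_{P\in\cP}h_PP\Big):\ h_P\in[-1,1]\Big\}.
\]
Let $m^*(\cP,\beta,\eps)$ be the least $m$ with the following property. For every $\rho^\star\in\cG(\cP,\beta)$, some measurement on $m$ copies of an unknown $\rho\in\cG(\cP,\beta)$ accepts with probability at least $2/3$ if $\rho=\rho^\star$, and rejects with probability at least $2/3$ if $\dtr(\rho,\rho^\star)>\eps$.
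\end{definition}

Let $\cP_k$ consist of the strings that act on at most $k$ qubits. Let $\cP_{\rm chain}$ consist of those supported within $12$ consecutive qubits of a line. This covers nearest-neighbour chains whose sites have six qubits each.

\subsection{Formal Statements of Main Results}

We begin with the upper bound, which holds at every temperature.

\begin{theorem}[Tester for any set of terms]\label{thm:ub}
For all $\cP$, $\beta>0$ and $0<\eps<1$,
\[
m^*(\cP,\beta,\eps)=O\Big(\frac{M}{\eps^2}\,\min\Big\{\log\Big(2+\frac{\beta M}{\eps}\Big),\ n+\log\frac1\eps\Big\}\Big).
\]
\end{theorem}

The next two lower bounds are unconditional, and allow arbitrary joint measurements.

\begin{theorem}[Lower bound for chains]\label{thm:chain}
For all large enough $n$, all $\eps\le1/200$ and all $\beta\ge(n/\eps)^{60}$,
\[
m^*(\cP_{\rm chain},\beta,\eps)=\Omega\big(n\min\{\log\beta,\,n\}/\eps^2\big).
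\]
If also $\eps\ge2^{-n}$, this matches Theorem~\ref{thm:ub} up to a constant factor.
\end{theorem}

\begin{theorem}[Lower bound for $k$-local Hamiltonians]\label{thm:klocal}
Fix $k\ge2$. For all large enough $n$, all $\eps\le1/200$ and all $\beta\ge(n/\eps)^{14k}$, we have $m^*(\cP_k,\beta,\eps)=\Omega_k(n^k/\eps^2)$.
\end{theorem}

An LPN sample with secret $s\in\{0,1\}^d$ is a pair $(y,\,y\cdot s\oplus e)$, where $y$ is uniform and $e$ is an independent bit with $\Pr[e=1]=1/3$. The {\em LPN assumption} \cite{BFKL93}, in its quantum form, says that for a random secret no quantum polynomial-time algorithm distinguishes such samples from uniform strings with constant advantage.

\begin{theorem}[Lower bound for efficient testers]\label{thm:lpn}
Fix an integer $a\ge60$, and let $\beta=n^a$ and $\eps=1/10$. Under the LPN assumption, no quantum polynomial-time algorithm solves identity testing for $\cG(\cP_{\rm chain},\beta)$ with at most $\beta^{1/10}$ copies. This holds even when the reference is a product state.
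\end{theorem}

\section{A Tester at Every Temperature}

Call a subset of $\cG(\cP,\beta)$ a {\em net} if every member of $\cG(\cP,\beta)$ is within trace distance $\eps/4$ of it. We first turn a net into a tester, following \cite{HLM17}, and then bound the size of a net in two ways.

\begin{lemma}\label{lem:or}
If there is a net of size $S$, then $m^*(\cP,\beta,\eps)=O(\log(2S)/\eps^2)$.
\end{lemma}
\begin{proof}
For each $\sigma$ in the net, choose a projector $E_\sigma$ with $\tr E_\sigma(\sigma-\rho^\star)=\dtr(\sigma,\rho^\star)$. Let $\Pi_\sigma$ be the projector on $m$ copies for the event that the empirical frequency of $E_\sigma$ exceeds $\tr(E_\sigma\rho^\star)+\eps/4$. Let $Q$ project onto the eigenspaces of $\sum_\sigma\Pi_\sigma$ with eigenvalue at least $1/100$. The tester rejects on outcome $Q$. Put $\delta=e^{-m\eps^2/8}$, and choose $m$ so that $\delta\le1/(300S)$.

If $\rho=\rho^\star$, Hoeffding's inequality gives $\tr(\Pi_\sigma\rho^{\otimes m})\le\delta$ for every $\sigma$. Since $Q\preceq100\sum_\sigma\Pi_\sigma$, the tester rejects with probability at most $1/3$.

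If $\dtr(\rho,\rho^\star)>\eps$, take $\sigma$ in the net within $\eps/4$ of $\rho$. Then $\tr E_\sigma(\rho-\rho^\star)\ge\eps/2$, so $\tr(\Pi_\sigma\rho^{\otimes m})\ge1-\delta$. Also $\|\Pi_\sigma(I-Q)\|^2=\|(I-Q)\Pi_\sigma(I-Q)\|\le1/100$. With $R=(\rho^{\otimes m})^{1/2}$ and the Frobenius norm,
\[
\sqrt{1-\delta}\le\|\Pi_\sigma R\|_F\le\|QR\|_F+1/10 .
\]
Hence the rejection probability $\|QR\|_F^2$ exceeds $2/3$.
\end{proof}

\begin{fact}[Warren's bound \cite{War68}, in the form of \cite{GJ95}]\label{fact:warren}
Any $t$ real polynomials of degree at most $d$ in $p\le t$ variables take at most $(8edt/p)^p$ sign vectors in $\{-,0,+\}^t$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
{\em First net.} Let $\rho=\rho(G)$ and $\rho'=\rho(G')$. The two relative entropies between them add up to $\tr(\rho-\rho')(G'-G)$. Pinsker's inequality therefore gives $4\dtr(\rho,\rho')^2\le2\dtr(\rho,\rho')\|G-G'\|$, that is, $\dtr(\rho,\rho')\le\|G-G'\|/2$. A grid of spacing $\eps/(2\beta M)$ in each coefficient is thus a net, and it has $\log S=O(M\log(2+\beta M/\eps))$.

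{\em Second net.} Let $D=2^n$ and $s=\lceil32D/\eps\rceil$. For $x\ge0$, put $u=s\ln(1+x/s)$. Then
\[
0\le(1+x/s)^{-s}-e^{-x}\le e^{-u}(x-u)\le\frac{u^2e^{-u/2}}{2s}\le\frac2s .
\]
Let $G=\beta\sum_Ph_PP$ have least eigenvalue $\lambda$, and let $R=(I+(G-\lambda I)/s)^{-s}$. Since $\tr e^{-(G-\lambda I)}\ge1$, we get $\dtr(R/\tr R,\rho(G))\le2D/s\le\eps/16$.

By the adjugate formula, the real and imaginary parts of the entries of $R/\tr R$ have the form $p_i/p_0$. Here $p_0$ and the $p_i$ are real polynomials of degree at most $Ds$ in the $M+1$ variables $(h,\lambda)$, and $p_0>0$ at the points under consideration. Consider all polynomials $p_i-\xi p_0$, where $\xi$ ranges over a grid in $[-1,1]$ of spacing at most $\eps/(64D^2)$. If two Hamiltonians give the same sign vector, their matrices $R/\tr R$ are within trace distance $\eps/64$. Their Gibbs states are then within $\eps/4$. One Gibbs state for each realized sign vector is therefore a net. There are $\mathrm{poly}(D/\eps)$ polynomials, so Fact~\ref{fact:warren} gives $\log S=O(M\log(D/\eps))$.

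Applying Lemma~\ref{lem:or} to the smaller net completes the proof.
\end{proof}

\section{Lower Bounds}

Each lower bound reduces a classical testing problem to testing Gibbs states. We use two lemmas. The first is second-order perturbation theory \cite{KKR06,BDL11}, in a form suited to Gibbs states. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:pert}
Let $A\succeq0$ act on $n$ qubits. Let $\Pi\ne0$ project onto its kernel, suppose its nonzero eigenvalues are at least $\Delta$, and let $A^{-1}$ be its pseudoinverse. Let $V$ be Hermitian with $\Pi V\Pi=0$ and $\|V\|\le v$. Suppose that
\[
v\le\eta\Delta,\qquad v^3\le\eta\Delta^2,\qquad 2^ne^{-\Delta/2}\le\eta,\qquad
\|\Pi VA^{-1}V\Pi-t\Pi-B\|\le\eta
\]
for a real $t$ and a Hermitian $B=\Pi B\Pi$ with $\|B\|\le1$. Then
\[
\dtr\big(\rho(A+V),\ \Pi e^B/\tr(\Pi e^B)\big)\le C\eta .
\]
\end{lemma}

In our applications, the kernel of $A$ is spanned by computational basis states indexed by a set $\Omega$, tensored with any unused qubits. For a distribution $P$ on $\Omega$, let $\widehat P$ be the corresponding diagonal state, with the unused qubits maximally mixed. Let $U$ be uniform on $\Omega$, so that $\widehat U=\Pi/\tr\Pi$.

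The second lemma is the standard $\chi^2$ method. Poissonization makes the sample counts a product distribution, and it lets us work with unnormalized weights.

\begin{lemma}\label{lem:red}
Let $\theta,\theta'$ be independent and identically distributed, let $F_\theta:\Omega\to[1/2,\infty)$, and let $P_\theta$ be the distribution proportional to $F_\theta$. Suppose that, for an integer $m\ge1$:
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item $\cG(\cP,\beta)$ contains states $\rho^\star$ and $\rho_\theta$ within trace distance $\min\{\eps/2,\,1/(100m)\}$ of $\widehat U$ and $\widehat{P_\theta}$ respectively;
\item $\dtv(P_\theta,U)>2\eps$ with probability at least $0.99$;
\item $\E_{\theta,\theta'}\exp\big(400m\,\E_U[(F_\theta-1)(F_{\theta'}-1)]\big)\le1.01$.
\end{enumerate}
Then $m^*(\cP,\beta,\eps)>m$.
\end{lemma}
\begin{proof}
Let $\lambda=400m/|\Omega|$. Let $\mathsf P_\theta$ be the law of independent counts $\mathrm{Poi}(\lambda F_\theta(z))$, one for each $z\in\Omega$. Let $\mathsf U$ be the same law with $F\equiv1$. For a single count,
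\[
\sum_{j\ge0}\frac{\mathrm{Poi}_{\lambda x}(j)\,\mathrm{Poi}_{\lambda x'}(j)}{\mathrm{Poi}_\lambda(j)}=e^{\lambda(x-1)(x'-1)} .
\]
Multiplying over $z$ shows that the left side of (iii) equals $1+\chi^2(\E_\theta\mathsf P_\theta,\mathsf U)$. Hence $\dtv(\E_\theta\mathsf P_\theta,\mathsf U)\le0.05$.

The total count is Poisson with mean at least $200m$. By Chebyshev's inequality, it is at least $m$ with probability at least $0.99$. In that event, order the points at random and keep the first $m$. They are independent samples from $P_\theta$ or from $U$, respectively. Thus $\dtv(\E_\theta P_\theta^{\otimes m},U^{\otimes m})\le0.07$, and (i) gives $\dtr(\E_\theta\rho_\theta^{\otimes m},(\rho^\star)^{\otimes m})\le0.09$.

By (i) and (ii), $\dtr(\rho_\theta,\rho^\star)>\eps$ with probability at least $0.99$. A tester using $m$ copies would therefore accept these two $m$-copy states with probabilities that differ by more than $0.3$. This is a contradiction.
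\end{proof}

\subsection{Hardness of Testing Chains}\label{sec:chain}

Throughout this subsection and the next, $n$ is large, $\nu=\lfloor n/14\rfloor$, and $0\le J\le\nu$ is an integer. Let
\[
\Omega=\{0,1,\dots,J\}\times\{0,1\}^\nu,\qquad
g(\phi)=\sum_{r\in\mathbb Z}2^{-|r|}e^{\ii r\phi}=\frac{3}{5-4\cos\phi}.
\]
For $\theta\in(\mathbb R/2\pi\mathbb Z)^\nu$ and $0<\alpha\le1/3$, our hard distribution is
\begin{equation}\label{eq:hard}
P_\theta(j,x)\ \propto\ \exp\big(\alpha\,g(2^j\,\theta\cdot x)\big).
\end{equation}
We first show that it is close to a Gibbs state of a chain.

\begin{proposition}\label{prop:embed}
Let $0<\eta<1$ and $\beta\ge C(n2^J)^{16}\eta^{-6}$. There are states $\rho^\star$ and $\rho_\theta$ in $\cG(\cP_{\rm chain},\beta)$ with $\dtr(\rho^\star,\widehat U)\le\eta$ and $\dtr(\rho_\theta,\widehat{P_\theta})\le C\eta$ for every $\theta$. The Hamiltonian of $\rho^\star$ is diagonal. If $J=0$, it is a sum of single-qubit terms.
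\end{proposition}

\begin{proof}
{\em Registers.} Let $L=J+\nu$. We use sites $0,1,\dots,L$ of six qubits each, and $6(L+1)\le n$. Each site $i\ge1$ holds a static bit $z_i$, a counter bit $b_i$, a carry bit $c_i$ and a flag bit $f_i$. The symbols $c_0$ and $f_0$ stand for the constant $1$ in this proof.

There are also $2L$ clock qubits $t_\tau$, indexed by $\tau\in\mathbb Z/2L\mathbb Z$. We place $t_i$ at site $i$ for $0\le i\le L$, and $t_{2L-i}$ at site $i$ for $0<i<L$. All remaining qubits are unused. Define
\[
\Num=\sum_\tau t_\tau,\qquad W=\sum_{i=1}^L(b_i+c_i+f_i)+\sum_{i=1}^{J-1}z_i(1-z_{i+1}).
\]
The basis states with $\Num=W=0$ have $z_1\cdots z_J=0^j1^{J-j}$ for some $0\le j\le J$, and have $x=(z_{J+1},\dots,z_L)$ arbitrary. All their other bits are zero. We identify them with $\Omega$.

\medskip\noindent{\em The circuit.} For $1\le i\le L$, let $S_i$ be the involution
\[
c_i\leftarrow c_i\oplus c_{i-1}b_i,\qquad f_i\leftarrow f_i\oplus f_{i-1}(1-z_ib_i).
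\]
Let $R_i$ be $S_i$ followed, when $i>J$, by the phase $\exp(\ii\,\theta_{i-J}f_iz_i)$. Let $R_i'$ be $S_i$ followed, when $i\le J$, by $b_i\leftarrow b_i\oplus c_{i-1}$. Let $u_0,\dots,u_{2L-1}$ be the sequence of gates $R_1,\dots,R_L,R'_L,\dots,R_1'$. We call one pass through this sequence a {\em round}.

Start a round with static bits $(j,x)$, with all $c_i$ and $f_i$ zero for $i\ge1$, and with $b_i=0$ for $i>J$. The forward half sets $c_i=\prod_{i'\le i}b_{i'}$ and $f_i=\prod_{i'\le i}(1-z_{i'}b_{i'})$. It therefore applies the phase $e^{\ii\theta\cdot x}$ if $b_{j+1}=\dots=b_J=0$, and no phase otherwise. When $R_i'$ acts, site $i-1$ and the bit $b_i$ have not yet been changed by the backward half. So $R_i'$ clears $c_i$ and $f_i$, and for $i\le J$ it flips $b_i$ exactly when $b_1,\dots,b_{i-1}$ are all $1$.

A round thus adds $1$ modulo $2^J$ to the counter $b_J\cdots b_1$. Starting from zero, the counter first returns to zero after $2^J$ rounds, which is $\ell=2L\cdot2^J$ gates. Exactly $2^j$ of these rounds apply the phase, so the total phase is $e^{\ii\phi}$ with $\phi=2^j\,\theta\cdot x$.

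\medskip\noindent{\em The Hamiltonian.} Define
\[
K=\sum_\tau\big(t_\tau+t_{\tau+1}-u_\tau\sigma^+_{\tau+1}\sigma^-_\tau-u_\tau^\dagger\sigma^+_\tau\sigma^-_{\tau+1}\big),
\]
where $\sigma_\tau^\pm$ acts on $t_\tau$. Each summand acts on two adjacent sites and commutes with $\Num$. It is also positive semidefinite. Indeed, it equals $0$ and $2$ on the clock values $00$ and $11$, and it equals $\left(\begin{smallmatrix}I&-u_\tau^\dagger\\-u_\tau&I\end{smallmatrix}\right)$ on the other two. Set
\[
\kappa=\frac{\ln2}{\ell},\quad \mu=2\cosh\kappa-2,\quad \gamma=\frac{\ell^{16}}{\eta^6},\quad \Delta=\frac{\ell^{12}}{\eta^5},\quad v^2=2\alpha\gamma\sinh\kappa .
\]
Note that $\mu\ge1/(3\ell^2)$, that $v^2\le\gamma/\ell$, and that $n/8\le\ell\le n2^J$. With $X_0$ the Pauli $X$ on $t_0$, let
\[
A=\gamma(K+\mu\Num)+\Delta W,\qquad V=vX_0,\qquad\rho_\theta=\rho(A+V),\qquad\rho^\star=\rho(\beta(\Num+W)).
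\]
The non-identity Pauli coefficients of $A+V$ are $O(\gamma)$, and those of $\Num+W$ are at most $1$. Both states therefore lie in $\cG(\cP_{\rm chain},\beta)$. Also $\dtr(\rho^\star,\widehat U)\le2^ne^{-\beta}\le\eta$.

The operator $A$ commutes with $\Num$. It equals $\Delta W$ on the sector $\Num=0$, and it is at least $\gamma\mu\ge\Delta$ on the other sectors. So its kernel corresponds to $\Omega$, and its nonzero eigenvalues are at least $\Delta$. Since $V$ changes $\Num$, we have $\Pi V\Pi=0$. Since $v\le\ell^8/\eta^3$, the first three inequalities of Lemma~\ref{lem:pert} hold.

\medskip\noindent{\em The energy shift.} The operator $V$ maps the kernel into the sector $\Num=1$, with the clock at position $0$. On this sector $K=2-\mathcal U-\mathcal U^\dagger$, where $\mathcal U=\sum_\tau u_\tau\otimes\ket{\tau+1}\bra\tau$ is unitary. The Fourier series of the Poisson kernel gives
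\[
(K+\mu)^{-1}=(2\cosh\kappa-\mathcal U-\mathcal U^\dagger)^{-1}=\frac1{2\sinh\kappa}\sum_{s\in\mathbb Z}e^{-\kappa|s|}\,\mathcal U^s .
\]
By our analysis of the circuit, $\Pi X_0\,\mathcal U^sX_0\Pi$ is zero unless $s=r\ell$ for an integer $r$. In that case it is diagonal, with entry $e^{\ii r\phi}$ at $(j,x)$. As $e^{-\kappa\ell}=1/2$, the operator
\[
B=\Pi V\big(\gamma(K+\mu)\big)^{-1}V\Pi
\]
is diagonal with entries $\alpha g(2^j\,\theta\cdot x)$. In particular $\|B\|\le3\alpha\le1$.

It remains to restore the term $\Delta W$. The resolvent identity and $\|W\|\le4L\le2\ell$ give
\[
\|\Pi VA^{-1}V\Pi-B\|\le\frac{v^2\Delta\|W\|}{(\gamma\mu)^2}\le\frac{18\,\ell^4\Delta}{\gamma}=18\eta .
\]
Now apply Lemma~\ref{lem:pert} with $t=0$ and with $18\eta$ in place of $\eta$.
\end{proof}

Next we show that the distributions \eqref{eq:hard} are hard to tell from uniform. Define
\[
Y_j(\theta)=\prod_{i=1}^\nu\big|\cos(2^{j-1}\theta_i)\big|,\qquad Y(\theta)=\frac1{J+1}\sum_{j=0}^JY_j(\theta).
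\]
Averaging over each bit $x_i$ separately gives
\begin{equation}\label{eq:Y}
\big|\E_{(j,x)\sim U}\,e^{\ii2^j\theta\cdot x}\big|\le Y(\theta).
\end{equation}
The following claim is where the costs of the $J+1$ levels add up.

\begin{claim}\label{claim:Y}
If $\theta$ is uniform on the torus, then $\E Y\le2^{-\nu/2}$. Moreover, $\E e^{sY}\le(1+2^{-\nu/4})^{J+1}$ for $0\le s\le(J+1)\nu/6$.
\end{claim}
\begin{proof}
Condition on $2^{j+1}\theta$. This determines $Y_{j+1},\dots,Y_J$. The coordinates of $2^j\theta$ remain independent, and each is uniform on a pair of antipodal points. Moving to the antipode exchanges $\cos^2(2^{j-1}\theta_i)$ with $\sin^2(2^{j-1}\theta_i)$. Hence $\E[Y_j^2\mid2^{j+1}\theta]=2^{-\nu}$, and so $\E[Y_j\mid2^{j+1}\theta]\le2^{-\nu/2}$. This proves the first statement.

For $y\in[0,1]$, convexity gives $e^{\nu y/6}\le1+e^{\nu/6}y\le1+2^{\nu/4}y$. Therefore $\E[e^{\nu Y_j/6}\mid2^{j+1}\theta]\le1+2^{-\nu/4}$. Applying this for $j=0,1,\dots,J$ in turn proves the second statement.
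\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\theta$ be uniform on the torus, and set
\[
J=\min\Big\{\nu,\Big\lfloor\frac{\log_2\beta}{32}\Big\rfloor\Big\},\qquad\alpha=20\eps\le\frac1{10},\qquad m=\Big\lfloor\frac{(J+1)\nu}{38400\,\alpha^2}\Big\rfloor .
\]
The Fourier coefficients of $g$ are nonnegative and sum to $3$. So the coefficients $a_r$ of $e^{\alpha g}$ are nonnegative and sum to $e^{3\alpha}$, with $a_0\ge1$ and $a_{-1}\ge\alpha/2$. Writing $\phi=2^j\,\theta\cdot x$ and $w_r=a_r/a_0$, define
\[
F_\theta(j,x)=\frac{e^{\alpha g(\phi)}}{a_0}=1+\sum_{r\ne0}w_re^{\ii r\phi}.
\]
Then $\sum_{r\ne0}w_r\le e^{3\alpha}-1\le4\alpha$ and $w_{-1}\ge\alpha/3$. In particular $F_\theta\ge1/2$. We check the three conditions of Lemma~\ref{lem:red}.

(i) Take $\eta=c\eps^2/n^2$ with $c$ small. Since $m\le n^2/\eps^2$, the errors in Proposition~\ref{prop:embed} are small enough. The proposition applies, because for large $n$
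\[
C(n2^J)^{16}\eta^{-6}\le O\big((n/\eps)^{28}\big)\,\beta^{1/2}\le\beta .
\]

(ii) Let $Z=\E_UF_\theta$. Since $\E_U|F_\theta/Z-F_\theta|=|Z-1|$, we have
\[
2\dtv(P_\theta,U)\ge\E_U|F_\theta-1|-|Z-1|\ge\big|\E_U[(F_\theta-1)e^{\ii\phi}]\big|-|Z-1| .
\]
By \eqref{eq:Y}, the right side is at least $w_{-1}-\Xi$, where
\[
\Xi=\sum_{r\ne0,-1}w_rY((r+1)\theta)+\sum_{r\ne0}w_rY(r\theta).
\]
Every nonzero integer multiple of $\theta$ is uniform, so $\E\,\Xi\le8\alpha2^{-\nu/2}$ by Claim~\ref{claim:Y}. By Markov's inequality, $\Xi\le\alpha/12$ with probability at least $0.99$. In that event $\dtv(P_\theta,U)\ge\alpha/8>2\eps$.

(iii) By \eqref{eq:Y},
\[
\E_U[(F_\theta-1)(F_{\theta'}-1)]\le\sum_{r,r'\ne0}w_rw_{r'}\,Y(r\theta+r'\theta').
\]
The weights $w_rw_{r'}$ sum to at most $16\alpha^2$, and each $r\theta+r'\theta'$ is uniform. By Jensen's inequality and Claim~\ref{claim:Y}, the left side of (iii) is at most
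\[
\E\,e^{6400\,m\alpha^2Y}\le(1+2^{-\nu/4})^{\nu+1}\le1.01 .
\]

Hence $m^*>m$, and $m+1=\Omega(n\min\{\log\beta,n\}/\eps^2)$. Finally, $M=\Theta(n)$ and $\log(\beta M/\eps)=O(\log\beta)$. So Theorem~\ref{thm:ub} matches this bound when $\eps\ge2^{-n}$.
\end{proof}

\subsection{Hardness of Testing in Polynomial Time}

Without the counter, the same chain produces LPN samples.

\begin{proof}[Proof of Theorem~\ref{thm:lpn}]
Take $J=0$ and $\alpha=\frac38\ln2\le\frac13$. For a secret $s\in\{0,1\}^{\nu-1}$, let $\theta=\pi(s,1)$. We have $g(0)=3$ and $g(\pi)=1/3$. So \eqref{eq:hard} gives the strings $x$ with $x\cdot(s,1)$ even exactly $e^{8\alpha/3}=2$ times the weight of the others. Thus $P_\theta$ is the distribution of an LPN sample, and $\dtv(P_\theta,U)=1/6$.

Take $\eta=c\beta^{-1/10}$ with $c$ small. Since $\beta\ge n^{60}$, we have $Cn^{16}\eta^{-6}\le\beta$ for large $n$, and Proposition~\ref{prop:embed} applies. It gives an explicit product reference $\rho^\star$, and Gibbs states $\rho_\theta$ with $\dtr(\rho_\theta,\rho^\star)>1/10$.

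Suppose an efficient tester uses $m\le\beta^{1/10}$ copies. Given $m$ strings, write each into the qubits $z_1,\dots,z_\nu$. Set the other used qubits to zero and the unused ones to random bits, and run the tester. If the strings are uniform, its input is within trace distance $0.01$ of $(\rho^\star)^{\otimes m}$. If they are LPN samples, its input is within $0.01$ of $\rho_\theta^{\otimes m}$. This distinguishes the two cases with advantage at least $0.3$, in time polynomial in $\nu$.
\end{proof}

\subsection{Hardness of Testing $k$-local Hamiltonians}

Here we hide two tables of $\Omega_k(n^k)$ signs. A classical configuration selects one entry of each table, and the Gibbs weight depends only on the product of the two entries.

Let $q=\lfloor n/(2k+2)\rfloor$ and $\Omega=[q]^k\times[q]^k$. For tables $\theta=(\theta^1,\theta^2)$ with $\theta^s:[q]^k\to\{\pm1\}$, and for $0<\alpha\le1/4$, define
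\[
\chi_\theta(u^1,u^2)=\theta^1(u^1)\,\theta^2(u^2),\qquad P_\theta\propto e^{\alpha\chi_\theta}.
\]

\begin{proposition}\label{prop:klocal}
Let $n$ be large, $0<\eta<1$ and $\beta\ge Cq^{6k+9}\eta^{-3}$. There are states $\rho^\star$ and $\rho_\theta$ in $\cG(\cP_k,\beta)$ with $\dtr(\rho^\star,\widehat U)\le\eta$ and $\dtr(\rho_\theta,\widehat{P_\theta})\le C\eta$ for every $\theta$. The Hamiltonian of $\rho^\star$ is diagonal.
\end{proposition}
\begin{proof}
For $s\in\{1,2\}$, $i\in[k]$ and $a\in[q]$, take a data qubit $y_{s,i,a}$ and a mediator qubit $t_{s,a}$. This uses $(2k+2)q\le n$ qubits. Define the $2$-local operators
\begin{align*}
W&=\sum_{s,i}\Big(\sum_ay_{s,i,a}-1\Big)^2, & \Num&=\sum_{s,a}t_{s,a},\\
R&=\sum_{s,a}t_{s,a}(1-y_{s,k,a}), & T&=\sum_{a,b}\big(\sigma^+_{1,a}\sigma^-_{2,b}+\sigma^-_{1,a}\sigma^+_{2,b}\big),
\end{align*}
where $\sigma^\pm_{s,a}$, and $X_{s,a}$ below, act on $t_{s,a}$. In a basis state with $\Num=W=0$, each pair $(s,i)$ has exactly one index $a=u^s_i$ with $y_{s,i,a}=1$. This identifies such states with $\Omega$. Set
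\[
\tau=\frac1{2q^2},\qquad\Gamma=\frac{8q^3}{\eta},\qquad\Delta=\Big(\frac{8q^{3k+3}}{\eta}\Big)^2,\qquad v_0^2=\alpha\Delta\,\frac{4-\tau^2}{2\tau}\le q^2\Delta,
\]
and define
\[
A=\Delta(W+2\Num-\tau T+\Gamma R),\qquad
V=v_0\sum_{s}\sum_{u\in[q]^k}\theta^s(u)\,y_{s,1,u_1}\cdots y_{s,k-1,u_{k-1}}\,X_{s,u_k}.
\]
Let $\rho_\theta=\rho(A+V)$ and $\rho^\star=\rho(\Delta(\Num+W))$. Both Hamiltonians are $k$-local, with non-identity Pauli coefficients $O(\Gamma\Delta)=O(q^{6k+9}\eta^{-3})$. Also $\dtr(\rho^\star,\widehat U)\le2^ne^{-\Delta}\le\eta$.

The operator $T$ commutes with $\Num$, vanishes on the sector $\Num=0$, and has $\tau\|T\|\le1/2$. So the kernel of $A$ corresponds to $\Omega$, and its nonzero eigenvalues are at least $\Delta$. Again $\Pi V\Pi=0$. We have $\|V\|\le v:=2q^{k+1}\sqrt\Delta$, so the first three inequalities of Lemma~\ref{lem:pert} hold.

Every term commutes with the data bits, so we may fix $(u^1,u^2)\in\Omega$. The sector $\Num=1$ is then $\mathbb C^{2q}$, with basis indexed by the pairs $(s,a)$. The operator $V$ maps the kernel vector to $v_0\xi$, where
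\[
\xi_{s,a}=\theta^s(u^s_1,\dots,u^s_{k-1},a),\qquad\|\xi\|^2=2q.
\]
Split $\mathbb C^{2q}$ into the two coordinates $(1,u^1_k),(2,u^2_k)$ and the rest. Then $R$ projects onto the rest, and
\[
D:=\frac A\Delta=\begin{pmatrix}D_1&D_{12}\\D_{12}^\dagger&D_2\end{pmatrix},\qquad
D_1=\begin{pmatrix}2&-\tau\\-\tau&2\end{pmatrix},\qquad D\succeq I,\quad D_2\succeq\Gamma I,\quad\|D_{12}\|\le1 .
\]
Let $w=D^{-1}\xi$, so that $\|w\|\le\|\xi\|$. The second block row of $Dw=\xi$ gives $\|w_2\|\le2\|\xi\|/\Gamma$. The first then gives $\|w_1-D_1^{-1}\xi_1\|\le2\|\xi\|/\Gamma$. Therefore
\[
\big|\xi^\dagger D^{-1}\xi-\xi_1^\dagger D_1^{-1}\xi_1\big|\le\frac{8q}{\Gamma},\qquad
\xi_1^\dagger D_1^{-1}\xi_1=\frac{4+2\tau\chi_\theta(u^1,u^2)}{4-\tau^2}.
\]
Multiplying by $v_0^2/\Delta\le q^2$ shows that $\Pi VA^{-1}V\Pi$ is within $\eta$ of $t\Pi+B$. Here $t=2\alpha/\tau$, and $B$ is diagonal with entries $\alpha\chi_\theta$. Lemma~\ref{lem:pert} completes the proof.
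\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klocal}]
Let the entries of $\theta$ be independent uniform signs. Set $\alpha=10\eps$ and $m=\lfloor q^k/(4000\alpha^2)\rfloor$. Let $F_\theta=1+\chi_\theta\tanh\alpha$, which is proportional to $e^{\alpha\chi_\theta}$ and at least $1/2$. We check the conditions of Lemma~\ref{lem:red}.

(i) Take $\eta=c\eps^2/n^k$ with $c$ small, and note that $m\le n^k/\eps^2$. Proposition~\ref{prop:klocal} requires $\beta\ge O(n^{9k+9}\eps^{-6})$. This holds for large $n$, since $9k+9<14k$.

(ii) As before, $2\dtv(P_\theta,U)\ge\E_U|F_\theta-1|-|\E_UF_\theta-1|=(1-|\E_U\chi_\theta|)\tanh\alpha$. The second moment of $\E_U\chi_\theta$ is $q^{-2k}$. So with probability at least $0.99$, we have $\dtv(P_\theta,U)\ge\frac14\tanh\alpha>2\eps$.

(iii) We have $\E_U[(F_\theta-1)(F_{\theta'}-1)]=S_1S_2\tanh^2\alpha$, where $S_1,S_2$ are independent averages of $q^k$ uniform signs. Put $\lambda=400m\tanh^2\alpha\le q^k/10$. Each $S_i$ is subgaussian with variance proxy $q^{-k}$, so
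\[
\E e^{\lambda S_1S_2}\le\E e^{\lambda^2S_2^2/(2q^k)}\le\big(1-\lambda^2/q^{2k}\big)^{-1/2}\le1.01 .
\]
Hence $m^*>m$, and $m+1=\Omega_k(n^k/\eps^2)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:pert}}\label{app}

We may assume $\eta\le1/8$, so that $v\le\Delta/8$. Let $D=\tr\Pi$ and $\Pi^\perp=I-\Pi$. By Weyl's inequality, $A+V$ has $D$ eigenvalues in $[-v,v]$, and all its other eigenvalues are at least $\Delta-v$. Let $\mathcal L$ be the span of the first $D$ eigenvectors, and let $\Pi_{\mathcal L}$ project onto it.

For $\psi\in\mathcal L$ we have $\Delta\|\Pi^\perp\psi\|\le\|A\psi\|\le2v\|\psi\|$. Hence $\Pi$ maps $\mathcal L$ bijectively onto the kernel of $A$. It follows that $\mathcal L$ is the range of $Y=\Pi+X$, where $X=\Pi^\perp X\Pi$ and $\|X\|\le3v/\Delta\le3\eta$. We regard $Y$ as a map defined on the kernel.

Since $\mathcal L$ is invariant, $(A+V)Y=YT$ for some operator $T$ on the kernel. Applying $\Pi$ and $\Pi^\perp$ to this identity gives
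\[
T=\Pi VX,\qquad AX+\Pi^\perp V\Pi+\Pi^\perp VX=XT .
\]
The first equation gives $\|T\|\le3v^2/\Delta$. The second then gives
\[
\|X+A^{-1}V\Pi\|\le\frac{\|X\|\,\|T\|+v\|X\|}{\Delta}\le\frac{5v^2}{\Delta^2}.
\]
Therefore $\|T+\Pi VA^{-1}V\Pi\|\le5v^3/\Delta^2\le5\eta$, and so $\|T+t\Pi+B\|\le6\eta$. Since $\|B\|\le1$, we obtain $\|e^{-t}e^{-T}-e^B\|=O(\eta)$ on the kernel.

Now $e^{-(A+V)}Y=Ye^{-T}$ and $\Pi_{\mathcal L}=Y(Y^\dagger Y)^{-1}Y^\dagger$. Thus
\[
e^{-t}e^{-(A+V)}\Pi_{\mathcal L}=Y\,e^{-t}e^{-T}\,(Y^\dagger Y)^{-1}Y^\dagger .
\]
This differs from $\Pi e^B$ by an operator of norm $O(\eta)$ and rank at most $2D$. The difference therefore has trace norm $O(\eta D)$.

It remains to bound the high eigenvalues. Since $\Pi VA^{-1}V\Pi\succeq0$, we have $t\ge-2$. Hence
\[
\big\|e^{-t}e^{-(A+V)}(I-\Pi_{\mathcal L})\big\|_1\le e^2\,2^ne^{-(\Delta-v)}=O(\eta).
\]
Altogether $\|e^{-t}e^{-(A+V)}-\Pi e^B\|_1=O(\eta D)$, while $\tr(\Pi e^B)\ge D/e$. Normalizing both operators proves the lemma. \qed

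\end{document}
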